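\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\z{\zeta}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\ord{{\rm ord}}
\def\mult{{\rm mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Separated real zeros of entire functions]
{The sharp density bound for separated real zeros of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the Ronkin--Berndtsson uniqueness theorem
for entire functions of exponential type that are bounded on $\R^n$. If
such a function is not identically zero, has type
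$(\sigma_1,\ldots,\sigma_n)$, and vanishes on a set of upper density $d$
whose points are $h$ apart in the maximum norm, then
$\sigma_1+\cdots+\sigma_n\ge\pi h^{n-1}d$. The constant $\pi$ is optimal
in every dimension. The proof rests on a sharp weighted volume estimate
for analytic sets of any dimension in the tube over a cube. We also
obtain a density criterion for sampling, and an extension of the
Schwartz--Zippel bound from grids to arbitrary separated sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An entire function of one variable which has exponential type $\sigma$
and is bounded on the real line has at most $\sigma/\pi$ real zeros per
unit length, on average, unless it vanishes identically. In several
variables the real zeros can fill a hypersurface, so a bound of this kind
must involve the distance between the zeros that are counted.

For $\sigma=(\sigma_1,\ldots,\sigma_n)$ with $\sigma_j\ge0$, let
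$B_\sigma$ be the space of entire functions on $\C^n$ such that
\[
|f(x+iy)|\le C\exp(\sigma_1|y_1|+\cdots+\sigma_n|y_n|)
\]
for some $C$. Put $\|x\|=\max_j|x_j|$. A set $E\subset\R^n$ is called
\emph{$h$-separated} if $\|a-a'\|\ge h$ for all distinct $a,a'\in E$, and
its upper density is
\[
\bar d(E)=\limsup_{R\to\infty}\frac{\#\{a\in E:\|a\|\le R\}}{(2R)^n}.
\]
Ronkin \cite{RO1}, \cite{RO2} showed that separated sets of positive
density are uniqueness sets for functions of small type. For $B_\sigma$
the result takes the following form. There is a constant $A_n>0$ such
that no non-zero $f\in B_\sigma$ vanishes on an $h$-separated set $E$ if
\begin{equation}\label{eq:An}
\sigma_1+\cdots+\sigma_n<A_n\,h^{n-1}\,\bar d(E).
\end{equation}
Berndtsson \cite{BE} obtained theorems of this kind with much better
dependence on the dimension. The method is to bound from below the area
of the zero set near each point of $E$, and to compare the sum with the
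total area allowed by the growth of $f$. It led to the study of minimal
volumes of analytic sets, in particular by Katsnel'son and Ronkin
\cite{KR}, who found the least area of a curve through the centre of a
cube in $\C^2$.

The function $\sin(\pi z_1/h)$ vanishes on $h\Z^n$, so $A_n$ cannot
exceed $\pi$. To our knowledge the best constant has remained
undetermined for $n\ge3$. (We have not had \cite{RO2}, \cite{BE} and
\cite{KR} at hand, and therefore do not quote their constants. No proof
below depends on them.) We prove that
\begin{center}
\emph{one can take $A_n=\pi$ in \eqref{eq:An}, for every $n$.}
\end{center}
This is Theorem \ref{main}. The bound holds with multiplicities, and it
is asymptotically attained for every $\sigma$ as $h\to0$.

We follow the general plan of Ronkin and Berndtsson, but replace area by
a weighted area for which neither step loses anything. The local estimate
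is exact for weights that are rotation invariant in each variable of a
polydisc. The global estimate is exact for weights that are invariant
under real translations. The spherical measure on a hemisphere has both
properties, according as the hemisphere is mapped conformally onto a disc
or onto a strip.

Section \ref{model} treats hypersurfaces in the polydisc, where the local
estimate is classical in substance. In Section \ref{method} we prove it
for analytic sets of any dimension, using weights in the sense of
Andersson \cite{AN}. It is transferred to the tube over a cube in Section
\ref{tube}. Section \ref{entire} contains the main theorem, the examples
which show that it is sharp, and consequences for completeness and
sampling. Finally, in Section \ref{algebraic} we count separated real
points on algebraic varieties.

\section{Hypersurfaces in the polydisc}\label{model}

We first explain the shape of the local estimate in the simplest case.
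Let $F\not\equiv0$ be holomorphic in the unit polydisc $\D^n$, with a
zero of order $m$ at the origin. Let $M(s)$ be the mean value of
$\log|F|$ over the torus $\{|\z_j|=e^{s_j}\}$. This is a convex function
of $s$, see \cite{RO1}. Since $\tau\mapsto F(\tau\z)/\tau^m$ is
holomorphic, the function $t\mapsto M(s_1+t,\ldots,s_n+t)-mt$ is
non-decreasing. Hence
\begin{equation}\label{eq:ronkin}
\sum_{j=1}^n\frac{\partial M}{\partial s_j}\ge m
\end{equation}
wherever $M$ is differentiable. By Jensen's formula,
$\partial M/\partial s_j$ is the number of zeros of $F$ in the disc
$|\z_j|<e^{s_j}$, averaged over the other variables on their circles.

Now let $\omega$ be a rotation invariant $(1,1)$-form on $\D$ which
defines a probability measure, and put
\begin{equation}\label{eq:chi}
\chi(\z)=\int_{|w|>|\z|}\omega(w).
\end{equation}
Choose the radii $e^{s_j}$ independently, each distributed as $|\z|$ is
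under $\omega$. A zero with $j$th coordinate $\z_j$ then lies in the $j$th
disc with probability $\chi(\z_j)$. The average of \eqref{eq:ronkin} is
therefore
\[
\sum_{j=1}^n\int_{{\rm div}\,F}\chi(\z_j)\bigwedge_{k\ne j}\omega(\z_k)\ge m.
\]
The integrand is the component of bidegree $(n-1,n-1)$ of the product
$\bigwedge_j(\chi(\z_j)+\omega(\z_j))$. In the next section we show that
each component of this product gives an estimate of the same kind.

\section{A method for estimating multiplicities by weights}\label{method}

By a \emph{$p$-cycle} we mean a locally finite sum of irreducible analytic
sets of dimension $p$ with positive integer coefficients. We use two
standard facts, see \cite{CH}, \cite{HA} and \cite{TH}.
\begin{itemize}
\item Integration over a $p$-cycle $X$ defines a closed positive current.
\item If $p\ge1$, the dilates $rX$ converge as currents, when
$r\to\infty$, to the tangent cone $C$ of $X$ at $0$. This is a $p$-cycle
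in $\C^n$, invariant under $\C^*$, and the corresponding cycle in
$\mathbb P^{n-1}$ has degree $\mult_0X$.
\end{itemize}

Let $\iota$ denote contraction with the Euler field
$\sum\z_j\,\partial/\partial\z_j$, and let $\bar\iota$ denote contraction
with its conjugate. As in \cite{AN} (see also \cite[Section 2]{GO}), put
\[
\nabla=2\pi i\,\iota-\dbar .
\]
This is an antiderivation. A smooth form $G=G_0+\cdots+G_n$, with $G_k$ of
bidegree $(k,k)$, is a \emph{weight} if $\nabla G=0$ and $G_0(0)=1$. We
write $\int_XG$ for $\int_XG_p$ when $X$ is a $p$-cycle.

\begin{lma}\label{cone}
Let $G$ be a weight with compact support which equals $1$ near the origin,
and let $C$ be a $\C^*$-invariant $p$-cycle in $\C^n$, $p\ge1$. Then
$\int_CG=\deg C$.
\end{lma}

\begin{proof}
On $\C^n\setminus\{0\}$ put
\[
b=\frac1{2\pi i}\,\partial\log|\z|^2,\qquad
u=\sum_{k=0}^{n-1}b\w(\dbar b)^k .
\]
Then $2\pi i\,\iota b=1$, and $\dbar b$ is the pullback of the
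Fubini--Study form on $\mathbb P^{n-1}$. In particular $\iota\dbar b=0$
and $(\dbar b)^n=0$, so $\nabla u=1$. With $W=u\w G$ we get $G=\nabla W$,
that is,
\[
G_p=2\pi i\,\iota W_{p+1,p}-\dbar W_{p,p-1}.
\]
The first term on the right restricts to zero on the regular part of $C$,
because the Euler field is tangent to $C$ and $W_{p+1,p}$ restricts to
zero.

Let $\kappa$ be a smooth radial function which vanishes near $0$, and
which equals $1$ outside a small ball on which $G=1$. Then
$\kappa G_p=G_p$, and Stokes' theorem gives
\[
\int_CG_p=\int_C\dbar\kappa\w W_{p,p-1}
=\int_C\dbar\kappa\w b\w(\dbar b)^{p-1}.
\]
The integral of $\dbar\kappa\w b$ over each complex line through $0$ is
$1$. By Fubini's theorem the last integral is the Fubini--Study volume of
the projectivization of $C$, which is $\deg C$.
\end{proof}

Let $\omega$ be a smooth, non-negative, rotation invariant $(1,1)$-form of
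mass $1$ with compact support in $\D\setminus\{0\}$, and define $\chi$ by
\eqref{eq:chi}. Writing $\chi=\lambda(\log|\z|^2)$, we have
\[
\omega=-\lambda'(\log|\z|^2)\,\frac{i}{2\pi}\,
\frac{d\z\w d\bar\z}{|\z|^2},
\]
and hence $2\pi i\,\iota\omega=\dbar\chi$. Thus $g_j=\chi(\z_j)+\omega(\z_j)$
satisfies $\nabla g_j=0$, and
\[
G=g_1\w\ldots\w g_n
\]
is a weight. It has compact support in $\D^n$ and equals $1$ near $0$. Its
components are
\[
G_p=\sum_{|I|=p}\ \prod_{j\notin I}\chi(\z_j)\bigwedge_{k\in I}\omega(\z_k).
\]

\begin{prop}\label{polydisc}
For every $p$-cycle $X$ in $\D^n$ we have $\int_XG\ge\mult_0X$.
\end{prop}

\begin{proof}
The case $p=0$ is clear, so let $p\ge1$. For $t\ge0$ let $G^t$ and $g_j^t$
be the pullbacks of $G$ and $g_j$ under $\z\mapsto e^{t/2}\z$. They are
obtained by replacing $\lambda(s)$ by $\lambda(s+t)$. Put
\[
L(t)=\int_XG^t=\int_{e^{t/2}X}G .
\]
By Lemma \ref{cone} and the convergence to the tangent cone,
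$L(t)\to\mult_0X$ as $t\to\infty$. It remains to show that $L$ is
non-increasing.

Set
\[
q_j=-\bar\iota g^t_j
=\frac{\lambda'(\log|\z_j|^2+t)}{2\pi i}\,\frac{d\z_j}{\z_j}.
\]
A direct computation gives $\partial g_j^t/\partial t=\nabla q_j$. Since
the $g_j^t$ are even and $\nabla$-closed, Leibniz' rule gives
$\partial G^t/\partial t=-\nabla(\bar\iota G^t)$. In bidegree $(p,p)$ this
reads
\[
\frac{\partial G_p^t}{\partial t}
=-2\pi i\,\iota\bar\iota\,G^t_{p+1}+\dbar(\bar\iota G^t_p).
\]
The last term has integral zero over $X$ by Stokes' theorem, so
\begin{equation}\label{eq:monotone}
L'(t)=-2\pi\int_Xi\,\iota\bar\iota\,G^t_{p+1}.
\end{equation}

The form $G^t_{p+1}$ is a combination, with non-negative functions as
coefficients, of the forms $i^{(p+1)^2}A\w\bar A$, where
$A=d\z_{j_0}\w\ldots\w d\z_{j_p}$. For each of these,
\[
i\,\iota\bar\iota\big(i^{(p+1)^2}A\w\bar A\big)
=(-1)^{p+1}\,i^{(p+1)^2+1}\,\iota A\w\overline{\iota A}
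=i^{p^2}\,\iota A\w\overline{\iota A}.
\]
This form is non-negative on every complex submanifold of dimension $p$.
Hence $L'\le0$.
\end{proof}

\begin{remark}
Formula \eqref{eq:monotone} is a version of Lelong's monotonicity formula.
One can think of $L$ as an average, over polydiscs with independent random
radii, of the masses that define Demailly's generalized Lelong numbers
\cite{DE}.
\end{remark}

\section{A translation invariant weight on a tube}\label{tube}

Let $S=\{z\in\C:|\Re z|<1/2\}$. With $z=x+iy$, define
\[
\mu=\frac{\pi}{2}\,\frac{dx\w dy}{\cosh^2\pi y},
\qquad
\eta(z)=\frac{\cos\pi x}{\cosh\pi y}.
\]
The form $\mu$ is defined on all of $\C$ and is invariant under real
translations. A vertical strip of width $\ell$ has $\mu$-measure $\ell$.
On $S$ we have $0<\eta\le1$.

\begin{thm}\label{tubethm}
For every $\epsilon>0$ there is a compact set $K\subset S$ such that
\begin{equation}\label{eq:tube}
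\sum_{|I|=p}\int_{X\cap K^n}\ \prod_{j\notin I}\eta(z_j)
\bigwedge_{k\in I}\mu(z_k)\ \ge\ (1-\epsilon)\,\mult_0X
\end{equation}
for every $p$-cycle $X$ in $S^n$. In particular, the sum of the integrals
over all of $X$ is at least $\mult_0X$. In this last estimate equality
holds for coordinate subspaces.
\end{thm}

\begin{proof}
The map $\z=\tan(\pi z/2)$ takes $S$ conformally onto $\D$ and fixes $0$.
We have
\[
|\sin(\pi z/2)|^2=\tfrac12(\cosh\pi y-\cos\pi x),\qquad
|\cos(\pi z/2)|^2=\tfrac12(\cosh\pi y+\cos\pi x).
\]
It follows that
\[
\frac{|d\z/dz|}{1+|\z|^2}=\frac{\pi}{2\cosh\pi y},\qquad
\frac{1-|\z|^2}{1+|\z|^2}=\eta(z).
\]
So in the coordinate $\z$ the form $\mu$ becomes
\[
\omega_0=\frac{i}{\pi}\,\frac{d\z\w d\bar\z}{(1+|\z|^2)^2}.
\]
This form is rotation invariant and has mass $1$ on $\D$. The function
that \eqref{eq:chi} associates with it is $(1-|\z|^2)/(1+|\z|^2)=\eta$.

Choose a smooth radial function $0\le\psi\le1$ with compact support in
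$\D\setminus\{0\}$, such that $m=\int\psi\omega_0$ is positive and
$m^n\ge1-\epsilon$. Put $\omega=\psi\omega_0/m$. Then $\omega\le\omega_0/m$
and $\chi\le\eta/m$, and both $\omega$ and $\chi$ are supported in a disc
$\{|\z|\le r\}$ with $r<1$. Let $K\subset S$ correspond to this disc. Now
\eqref{eq:tube} follows from Proposition \ref{polydisc}, since
multiplicities are invariant under biholomorphic maps.

On a coordinate subspace only one term is non-zero, and its integral is
$\eta(0)^{n-p}\mu(S)^p=1$.
\end{proof}

We shall use the theorem in a counting form. Let $X$ be a $p$-cycle in
$\C^n$, let $U\subset\C^n$ be a Borel set, and let $\pi_I:\C^n\to\C^p$ be
the projection onto the coordinates in $I$. For $w\in\C^p$, consider the
regular points of $X$ in $U\cap\pi_I^{-1}(w)$ at which $\pi_I|_X$ is
locally biholomorphic. Let $N_I(w;U)$ be their number, each point being
counted with the coefficient of its component.

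\begin{cor}\label{count}
Let $\epsilon$ and $K$ be as in Theorem \ref{tubethm}. If $E\subset\R^n$ is
$1$-separated and $a+K^n\subset U$ for all $a\in E$, then
\[
(1-\epsilon)\sum_{a\in E}\mult_aX\le
\sum_{|I|=p}\int_{\C^p}N_I(w;U)\,d\mu^{\otimes p}(w).
\]
\end{cor}

\begin{proof}
The tubes $a+S^n$, $a\in E$, are pairwise disjoint. Apply \eqref{eq:tube}
to $X-a$ for each $a\in E$, replace $\eta$ by $1$, and add. Since $\mu$ is
invariant under real translations, we get
\[
(1-\epsilon)\sum_{a\in E}\mult_aX\le
\sum_{|I|=p}\int_{X\cap U}\pi_I^*\mu^{\otimes p}.
\]
The change of variables formula for $\pi_I$ finishes the proof.
\end{proof}

\section{An application: real zeros of entire functions}\label{entire}

Let $f\in B_\sigma$, $f\not\equiv0$, and put $H(y)=\sum\sigma_j|y_j|$. We
normalize $f$ so that $|f(x+iy)|\le e^{H(y)}$. Then
\[
\Phi(x+iy)=H(y)-\log|f(x+iy)|
\]
is non-negative. To use Corollary \ref{count} we must count the zeros of
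$f$ on lines parallel to the coordinate axes. This is done in two lemmas,
by classical arguments.

\begin{lma}\label{logint}
For every $Y>0$,
\[
\sup_{\|y\|\le Y}\int_{\R^n}\frac{\Phi(x+iy)}{(1+|x|)^{n+1}}\,dx<\infty .
\]
\end{lma}

\begin{proof}
Fix $y,\theta\in\R^n$. The function
\[
s\mapsto f(iy+s\theta)\,e^{iH(\theta)s-H(y)}
\]
is bounded by $1$ in the upper half-plane, and its modulus on the real
axis is $e^{-\Phi(s\theta+iy)}$. The Poisson inequality at $s=i$ gives
\[
\frac1\pi\int_\R\frac{\Phi(s\theta+iy)}{1+s^2}\,ds
\le H(y)+H(\theta)-\log|f(iy+i\theta)|.
\]
Integrate over the Euclidean ball $|\theta|\le1$. The restriction of $f$
to $i\R^n$ is real analytic and not identically zero, so $\log|f|$ is
locally integrable there. Hence the integral of the right hand side is
bounded for $\|y\|\le Y$. With $x=s\theta$, the integral of the left hand
side becomes
\[
\frac1\pi\int_{\R^n}\Phi(x+iy)
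\int_{|s|\ge|x|}\frac{ds}{|s|^n(1+s^2)}\,dx,
\]
and the inner integral is at least $c_n(1+|x|)^{-n-1}$ with $c_n>0$.
\end{proof}

Let $X$ be the divisor of $f$. We write $N_j$ for $N_I$ when $I$ consists
of all indices except $j$. For fixed $Y>0$ put
\[
U_R=\{x+iy:\|x\|\le R,\ \|y\|\le Y\}.
\]

\begin{lma}\label{lines}
For each $j$,
\[
\limsup_{R\to\infty}\frac1{(2R)^n}\int_{\C^{n-1}}N_j(w;U_R)\,
d\mu^{\otimes(n-1)}(w)\le\frac{\sigma_j}{\pi}.
\]
\end{lma}

\begin{proof}
We may take $j=1$. Fix $w\in\C^{n-1}$ with $f(\cdot,w)\not\equiv0$, which
excludes only a null set. Let $t_k$ be the zeros of $f(\cdot,w)$, repeated
according to multiplicity. For $x_1\in\R$ and $L>0$, Jensen's formula gives
\begin{align*}
\sum_k\log^+\frac{L}{|t_k-x_1|}
&=\frac1{2\pi}\int_0^{2\pi}\log|f(x_1+Le^{i\phi},w)|\,d\phi-\log|f(x_1,w)|\\
&\le\frac{2\sigma_1L}{\pi}+\Phi(x_1,w).
\end{align*}
Put
\[
\gamma(s)=\int_\R\log^+\frac1{|v+is|}\,dv .
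\]
This function is non-increasing in $|s|$, and $\gamma(s)\to2$ as $s\to0$.

Integrate the inequality over $|x_1|\le R+L$. Each zero with
$|\Re t_k|\le R$ and $|\Im t_k|\le Y$ contributes at least $L\gamma(Y/L)$.
The number of such zeros is at least $N_1(w;U_R)$. Therefore
\begin{equation}\label{eq:jensen}
\gamma(Y/L)\,N_1(w;U_R)\le\frac{4\sigma_1(R+L)}{\pi}
+\frac1L\int_{-R-L}^{R+L}\Phi(x_1,w)\,dx_1 .
\end{equation}

Take $L=\tau R$, where $0<\tau<1$ is fixed. The function $N_1(w;U_R)$
vanishes unless $\|\Re w\|\le R$ and $\|\Im w\|\le Y$. We integrate
\eqref{eq:jensen} over this set, which has $\mu^{\otimes(n-1)}$-measure at
most $(2R)^{n-1}$. Define
\[
\Psi(x)=\int_{[-Y,Y]^{n-1}}\Phi\big(x+i(0,y_2,\ldots,y_n)\big)
\prod_{k=2}^n\frac{\pi\,dy_k}{2\cosh^2\pi y_k}.
\]
We obtain
\[
\frac{\gamma(Y/\tau R)}{(2R)^n}\int N_1(w;U_R)\,d\mu^{\otimes(n-1)}
\le\frac{2\sigma_1(1+\tau)}{\pi}
+\frac1{\tau R\,(2R)^n}\int_{\|x\|\le2R}\Psi\,dx .
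\]
By Lemma \ref{logint}, $\Psi(x)(1+|x|)^{-n-1}$ is integrable. By dominated
convergence, the integral of $\Psi$ over $\|x\|\le2R$ is therefore
$o(R^{n+1})$. Let first $R\to\infty$ and then $\tau\to0$.
\end{proof}

We are now ready for the main result.

\begin{thm}\label{main}
Let $f\in B_\sigma$, $f\not\equiv0$, and let $E\subset\R^n$ be
$h$-separated. Then
\begin{equation}\label{eq:main}
\limsup_{R\to\infty}\frac1{(2R)^n}\sum_{a\in E,\ \|a\|\le R}\ord_af
\ \le\ \frac{\sigma_1+\cdots+\sigma_n}{\pi\,h^{n-1}} .
\end{equation}
In particular, if $\sigma_1+\cdots+\sigma_n<\pi h^{n-1}\bar d(E)$, then the
only function in $B_\sigma$ that vanishes on $E$ is $0$.
\end{thm}

\begin{proof}
Replacing $f(z)$ by $f(hz)$ and $E$ by $E/h$ multiplies $\sigma$ by $h$
and the left hand side by $h^n$. So we may assume that $h=1$.

Given $0<\epsilon<1$, take $K$ as in Theorem \ref{tubethm}, and choose $Y$
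so that $|\Im z|\le Y$ on $K$. If $a\in\R^n$ and $\|a\|\le R-1$, then
$a+K^n\subset U_R$. The multiplicity of the divisor of $f$ at $a$ is
$\ord_af$. Corollary \ref{count} thus gives
\[
(1-\epsilon)\sum_{a\in E,\ \|a\|\le R-1}\ord_af
\le\sum_{j=1}^n\int N_j(w;U_R)\,d\mu^{\otimes(n-1)}(w).
\]
Divide by $(2R)^n$, apply Lemma \ref{lines}, and let $\epsilon\to0$.
\end{proof}

\begin{example}\label{ex1}
Let $0<\sigma_1\le\pi/h$ and $\sigma_2=\cdots=\sigma_n=0$. Take
\[
f(z)=\sin\sigma_1z_1,\qquad E=\frac{\pi}{\sigma_1}\Z\times(h\Z)^{n-1}.
\]
Then equality holds in \eqref{eq:main}. So $\pi$ is the best constant in
\eqref{eq:An}, for every $n$.
\end{example}

\begin{example}\label{ex2}
The sum $\sigma_1+\cdots+\sigma_n$ cannot be replaced by any smaller
function of $\sigma$. Suppose that all $\sigma_j$ are positive, and let
$f(z)=\prod_j\sin\sigma_jz_j$. For $h$ so small that $2h\sigma_j\le\pi$
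for all $j$, put
\[
Z_j=\frac{\pi}{\sigma_j}\Z,\qquad
W_j=\{t\in h\Z:{\rm dist}(t,Z_j)\ge h\}.
\]
Each point of $Z_j$ excludes at most two points of $h\Z$, so $W_j$ has
lower density at least $1/h-2\sigma_j/\pi$. The set
\[
E=\bigcup_{j=1}^n\ W_1\times\cdots\times W_{j-1}\times Z_j\times
W_{j+1}\times\cdots\times W_n
\]
is $h$-separated, and $f$ vanishes on it. The union is disjoint, so
\[
\pi h^{n-1}\bar d(E)\ge\sum_{j=1}^n\sigma_j\prod_{k\ne j}
\Big(1-\frac{2h\sigma_k}{\pi}\Big).
\]
The right hand side tends to $\sigma_1+\cdots+\sigma_n$ as $h\to0$. If some
$\sigma_j$ vanish, the same construction works in the remaining variables.
\end{example}

\begin{remark}
Theorem \ref{main} remains true if $|f(z)|\le C(1+\|z\|)^Ne^{H(y)}$. To
see this, apply it to $f(z)\prod_j(\sin(\epsilon z_j)/z_j)^N$ and let
$\epsilon\to0$. It therefore holds for Fourier transforms of compactly
supported distributions. We make no claim about functions that grow
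exponentially on $\R^n$. Nor do we determine the largest possible density
for each fixed $h$ when several $\sigma_j$ are positive.
\end{remark}

The theorem has the usual dual formulation.

\begin{cor}
Let $E\subset\R^n$ be $h$-separated, and let $Q\subset\R^n$ be a closed box
with sides parallel to the axes, of lengths $\ell_1,\ldots,\ell_n$. If
\[
\ell_1+\cdots+\ell_n<2\pi h^{n-1}\bar d(E),
\]
then the functions $t\mapsto e^{ia\cdot t}$, $a\in E$, span a dense
subspace of $C(Q)$.
\end{cor}

\begin{proof}
We may assume that $Q$ is centred at $0$. If a measure on $Q$ annihilates
these functions, then its Fourier--Laplace transform lies in $B_{\ell/2}$
and vanishes on $E$. By Theorem \ref{main} the measure is zero.
\end{proof}

Beurling's method of weak limits \cite{BU} turns uniqueness into a stable
estimate. Let
\[
D^-(E)=\liminf_{R\to\infty}\ \inf_{x\in\R^n}
\frac{\#\{a\in E:\|a-x\|\le R\}}{(2R)^n}.
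\]

\begin{cor}
Let $E\subset\R^n$ be $h$-separated, and suppose that
$\sigma_1+\cdots+\sigma_n<\pi h^{n-1}D^-(E)$. Then there is a constant $C$
such that
\[
\sup_{\R^n}|f|\le C\sup_E|f|,\qquad f\in B_\sigma .
\]
The constant $\pi$ is best possible.
\end{cor}

\begin{proof}
If the estimate fails, there are $f_k\in B_\sigma$ and $x_k\in\R^n$ with
\[
\sup_{\R^n}|f_k|=1,\qquad|f_k(x_k)|\ge1/2,\qquad\sup_E|f_k|\to0 .
\]
By the Phragm\'en--Lindel\"of principle, $|f_k(x+iy)|\le e^{H(y)}$. After
passing to a subsequence, $f_k(\cdot+x_k)$ converges locally uniformly to a
non-zero $f\in B_\sigma$, and the sets $E-x_k$ converge locally to an
$h$-separated set $E'$. Then $f$ vanishes on $E'$.

Separated points cannot merge in the limit, and the cubes in the
definition of $D^-$ are closed. Hence $\bar d(E')\ge D^-(E)$, which
contradicts Theorem \ref{main}. Sharpness follows from Example \ref{ex1}.
\end{proof}

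\section{Separated points on algebraic varieties}\label{algebraic}

So far we have used Corollary \ref{count} only for hypersurfaces. For
algebraic varieties the fibres of the projections $\pi_I$ are easy to
count in every dimension. Let $V\subset\C^n$ be an algebraic $p$-cycle.
Let $d_I(V)$ be the number of points, counted with coefficients, in a
generic fibre of $\pi_I:V\to\C^p$. Components on which $\pi_I$ is not
dominant contribute zero.

\begin{thm}\label{alg}
If $E\subset[0,L]^n$ is $h$-separated, then
\[
\sum_{a\in E}\mult_aV\le\Big(1+\frac Lh\Big)^p\sum_{|I|=p}d_I(V).
\]
Equality holds if $L/h$ is an integer, $E=\{0,h,\ldots,L\}^n$, and $V$ is a
sum of translates of $p$-dimensional coordinate subspaces by points of $E$.
\end{thm}

\begin{proof}
By scaling we may assume that $h=1$. Apply Corollary \ref{count} with
\[
U=\{z:-1/2<\Re z_j<L+1/2\ \text{ for all }j\}.
\]
We have $N_I(w;U)\le d_I(V)$ for almost every $w$. Moreover $N_I(w;U)=0$
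outside $\pi_I(U)$, which has $\mu^{\otimes p}$-measure $(L+1)^p$. Letting
$\epsilon\to0$ gives the inequality.

In the stated case of equality, each subspace contains $(1+L/h)^p$ points
of $E$ and contributes $1$ to $\sum_Id_I(V)$.
\end{proof}

\begin{example}
Let $P\ne0$ be a complex polynomial of degree $d_j$ in the variable $z_j$.
Then $P$ has at most
\[
(d_1+\cdots+d_n)\,(1+L/h)^{n-1}
\]
zeros in any $h$-separated subset of $[0,L]^n$. For the grid
$\{0,h,\ldots,L\}^n$ this is the familiar bound of Schwartz \cite{SC} and
Zippel \cite{ZI} in terms of partial degrees. Theorem \ref{alg} shows that
the product structure of the grid can be replaced by separation, with no
loss in the constant.

Taking a maximal separated subset of $V\cap[0,L]^n$, one also gets a bound
for the covering numbers of the real points of $V$. Estimates of this type
with constants depending on $n$ go back to Vitushkin and Yomdin, see
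\cite{YC}.
\end{example}

\end{document}
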